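\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\sign}{\operatorname{sign}}

\title{An elementary proof of convergence to a traveling wave for periodic entropy solutions of a degenerate parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

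\begin{abstract}
We give a short proof of Panov's theorem that every space-periodic entropy solution of $u_t+\varphi(u)_x-g(u)_{xx}=0$, with merely continuous $\varphi$ and $g$, approaches a traveling wave. In place of compensated compactness we use one explicit estimate, obtained by testing the entropy inequality with the exponential of a primitive of the solution.
\end{abstract}

\section{Introduction}\label{sec1}
Let $\R_+=(0,+\infty)$ and $\Pi=\R_+\times\R$. This note concerns the Cauchy problem
\begin{equation}\label{eq}
u_t+\varphi(u)_x-g(u)_{xx}=0 \ \mbox{ in } \Pi, \qquad u(0,\cdot)=u_0\in L^\infty(\R).
\end{equation}
We assume only that $\varphi,g\in C(\R)$ and that $g$ is nondecreasing, so first-order conservation laws are included. Solutions are understood in the sense of Kruzhkov \cite{Kr} and Carrillo \cite{Car}.

\begin{definition}\label{def1}
An entropy solution (e.s.) of (\ref{eq}) is a function $u\in L^\infty(\Pi)$ such that $g(u)_x\in L^2_{loc}(\Pi)$,
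\begin{equation}\label{entr}
|u-k|_t+[\sign(u-k)(\varphi(u)-\varphi(k))]_x-|g(u)-g(k)|_{xx}\le 0 \ \mbox{ in } \D'(\Pi)
\end{equation}
for all $k\in\R$, and $\esslim_{t\to0}u(t,\cdot)=u_0$ in $L^1_{loc}(\R)$.
\end{definition}

Large positive and negative $k$ in (\ref{entr}) give the equation itself in $\D'(\Pi)$. We take two facts from the well-posedness theory. First, problem (\ref{eq}) has exactly one e.s.\ for every $u_0\in L^\infty(\R)$, see \cite{MalT}. Second, any two e.s.\ $u,w$ satisfy the Kato inequality \cite{Car} (see also \cite{MalT,AndMal})
\begin{equation}\label{kato}
[(u-w)^+]_t+[\mathbf 1_{\{u>w\}}(\varphi(u)-\varphi(w))]_x-[(g(u)-g(w))^+]_{xx}\le 0 \ \mbox{ in } \D'(\Pi),
\end{equation}
where $z^+=\max(z,0)$. No other results on (\ref{eq}) will be used.

If $u_0$ has period $1$ then, by uniqueness, so does $u(t)=u(t,\cdot)$. We then call $u$ a periodic e.s.\ and regard $u(t)$ as a function on $\T=\R/\Z$. The norm of $L^1(\T)$ is written $\|\cdot\|_1$. Our aim is a new proof of the following result of Panov \cite[Theorem~1.1]{Pa18}.

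\begin{theorem}\label{thM}
Let $u$ be the e.s.\ of (\ref{eq}) with $u_0\in L^\infty(\T)$, and let $I=\int_\T u_0\,dx$. Then there exist $v\in L^\infty(\T)$ and $c\in\R$ for which
\begin{equation}\label{ass}
\esslim_{t\to+\infty}\int_\T|u(t,x)-v(x-ct)|\,dx=0.
\end{equation}
The profile $v$ has mean value $I$, and both $\varphi(\lambda)-c\lambda$ and $g(\lambda)$ are constant for $\essinf v\le\lambda\le\esssup v$.
\end{theorem}

A nonconstant profile satisfies $\essinf v<I<\esssup v$. Hence the theorem contains the decay criterion of \cite{Pa18}.

\begin{corollary}\label{cor1}
If $I$ has no neighborhood on which $\varphi$ is affine and $g$ is constant, then $\esslim_{t\to+\infty}\|u(t)-I\|_1=0$.
\end{corollary}

For constant $g$, Theorem~\ref{thM} goes back to \cite{Pa16}. The proof in \cite{Pa18} rescales the solution twice, hyperbolically and then parabolically. Each time it passes to a measure-valued limit, which is identified by a separate theorem of compensated compactness theory. Corollary~\ref{cor1} was later extended to several variables, for bounded diffusion matrices, by means of $H$-measures \cite{Pa20}. Earlier decay theorems, which require more regularity of the flux, can be found in \cite{ChF,DV,Daf} for conservation laws and in \cite{ChP} for degenerate parabolic equations. The papers \cite{DV,ChP} rely on the kinetic formulation.

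The proof below needs no rescaling, weak limits, kinetic formulation or compactness of families of solutions, and it handles convection and diffusion together. An explicit estimate (Proposition~\ref{pro1}) shows that small zero-mean perturbations of certain constants $k$ decay. The $L^1$-contraction then removes the smallness (Proposition~\ref{pro2}). Such constants $k$ occur in every interval on which the equation is not a linear transport equation (Lemma~\ref{lem2}), and the theorem follows by comparison.

Several ingredients are borrowed. Testing one balance law with the potential of another is the mechanism behind the div-curl lemma \cite{Ta} and the interaction identity used in \cite{GP}. The exponential of the potential is familiar from the Hopf--Cole transformation \cite{Hopf}. Passing from small to large data by contraction is a device from the $L^1$-stability theory on the line, see \cite{Serre}. The last two steps, comparison with shifted data and the Cauchy criterion for the profile, are Panov's \cite{Pa18}. What we add is estimate (\ref{est}) and the observation that it suffices for arbitrary continuous $\varphi$ and $g$.

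\section{Preliminaries}\label{sec2}
The first lemma is standard. We include its proof for completeness.

\begin{lemma}\label{lem1}
Every periodic e.s.\ has a representative in $C([0,+\infty);L^1(\T))$. For any two such representatives $u,w$, the mean value $\int_\T u(t)\,dx$ is constant in $t$, and
$$
\|(u(t)-w(t))^+\|_1, \qquad \|u(t)-w(t)\|_1
$$
are nonincreasing functions of $t\ge0$.
\end{lemma}

\begin{proof}
Fix $0\le\chi\in C_0^\infty(\R)$ with $\sum_{n\in\Z}\chi(x+n)\equiv1$. Test functions $f(t,x)\chi(x)$ with $f$ periodic in $x$ show that, for periodic e.s., the equation and inequalities (\ref{entr}), (\ref{kato}) hold in $\D'(\R_+\times\T)$. Taking $f=f(t)$ and using the initial condition, we get the conservation and monotonicity statements for all $t\ge0$ outside a null subset of $\R_+$.

For continuity we follow \cite{Kr}. Let $u^\varepsilon=u*\rho_\varepsilon$ be the convolution in $x$ with a nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. Each translate $u(t,x-h)$ is an e.s. So the contraction just proved and Fubini's theorem give, for a.e.\ $t$,
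$$
\|u^\varepsilon(t)-u(t)\|_1\le\sup_{|h|\le\varepsilon}\|u_0(\cdot-h)-u_0\|_1 .
$$
The right-hand side tends to $0$ with $\varepsilon$. Also, $u^\varepsilon$ is Lipschitz in $t$, because $u^\varepsilon_t=g(u)*\rho_\varepsilon''-\varphi(u)*\rho_\varepsilon'$ is bounded. Thus $u$ agrees for a.e.\ $t$ with a uniform limit of continuous maps $[0,+\infty)\to L^1(\T)$. For this representative the other statements hold at all times.
\end{proof}

We always work with the continuous representative. Then, for every $\tau\ge0$, the function $u(\tau+t,x)$ is the e.s.\ with initial data $u(\tau)$. Lemma~\ref{lem1} also shows that $u_0\le w_0$ implies $u\le w$. Since constants are e.s., any constant bounds on $u_0$ remain valid for $u$.

For $k,p\in\R$ and $\sigma=\pm1$ consider the continuous function
\begin{equation}\label{H}
H(\lambda)=\sigma\bigl[\varphi(\lambda)-\varphi(k)-p(\lambda-k)\bigr]+(\lambda-k)\bigl(g(\lambda)-g(k)\bigr).
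\end{equation}
Its last term is always nonnegative. Let $K$ be the set of those $k\in\R$ for which $p$, $\sigma$ and $\delta>0$ can be chosen so that
\begin{equation}\label{K}
H\ge0 \ \mbox{ on } [k-\delta,k], \qquad H>0 \ \mbox{ on } (k,k+\delta].
\end{equation}

\begin{lemma}\label{lem2}
If $a<b$ and $(a,b)\cap K=\emptyset$, then $\varphi$ is affine and $g$ is constant on $[a,b]$.
\end{lemma}

\begin{proof}
Choose $p$ so that $\psi(\lambda)=\varphi(\lambda)-p\lambda$ satisfies $\psi(a)=\psi(b)$. Suppose that $\psi$ is not constant on $[a,b]$. Then $\min_{[a,b]}\sigma\psi<\sigma\psi(a)$ for a suitable sign $\sigma$. Let $k\in(a,b)$ be the largest point where this minimum is attained. Since $H(\lambda)\ge\sigma\psi(\lambda)-\sigma\psi(k)$, we get $k\in K$, a contradiction. So $\psi$ is constant on $[a,b]$.

Suppose now that $g(a)<g(b)$, and let $k\in(a,b)$ be the largest point with $g(k)=(g(a)+g(b))/2$. On $[a,b]$ we have $H(\lambda)=(\lambda-k)(g(\lambda)-g(k))$, so again $k\in K$, a contradiction.
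\end{proof}

\section{Main results}\label{sec3}
We begin with the estimate on which the proof rests.

\begin{proposition}\label{pro1}
Let $u$ be a periodic e.s.\ with mean value $k$, and let $H$ be given by (\ref{H}). If $|u-k|\le\delta$ and $H(u)\ge0$ a.e., then
\begin{equation}\label{est}
\int_0^{+\infty}\|u(t)-k\|_1\,\|H(u(t))\|_1\,dt\le\delta e^{2\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $u$, $\varphi$, $g$ by $u-k$, $\varphi(k+\cdot)-\varphi(k)$, $g(k+\cdot)-g(k)$, we may assume that $k=0$ and $\varphi(0)=g(0)=0$. Put $q=\varphi(u)-g(u)_x\in L^2_{loc}(\R_+\times\T)$. We have $|g(u)|_x=g(u)_x\sign u$ a.e. Indeed, $u$ and $g(u)$ have the same sign where $g(u)\ne0$, and both derivatives vanish a.e.\ where $g(u)=0$. So the equation and inequality (\ref{entr}) with $k=0$ read
\begin{equation}\label{two}
u_t+q_x=0, \qquad |u|_t+(q\sign u)_x\le0 \quad\mbox{ in } \D'(\R_+\times\T).
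\end{equation}

Since $u(t)$ has zero mean, it has a periodic primitive $V(t,\cdot)$ with zero mean. By (\ref{two}), the distribution $V_t+q$ is independent of $x$. It therefore equals its average over $\T$, which is $\int_\T\varphi(u)\,dx$. Hence
$$
U(t,x)=V(t,x)-\int_0^t\!\int_\T\varphi(u(\tau,y))\,dy\,d\tau
$$
satisfies
\begin{equation}\label{pot}
U_x=u, \qquad U_t=-q, \qquad |U(t,x)-U(t,y)|\le\delta.
\end{equation}
By Lemma~\ref{lem1}, $U$ is continuous on $[0,+\infty)\times\T$. Thus $e^{\pm U}\in W^{1,2}_{loc}(\R_+\times\T)$, and the functions
$$
A(t)=\int_\T|u|\,e^{-\sigma U}dx, \qquad B(t)=\int_\T e^{\sigma U}dx
$$
are continuous on $[0,+\infty)$. We claim that both are nonincreasing.

Test the inequality in (\ref{two}) with $f=\eta(t)e^{-\sigma U}$, where $0\le\eta\in C_0^\infty(\R_+)$. This is justified by mollifying $f$, since $f$ is a nonnegative $W^{1,2}$ function with compact support and $u,q\in L^2_{loc}$. The terms containing derivatives of $U$ cancel, because
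$$
|u|\,U_t+(q\sign u)\,U_x=-|u|q+q|u|=0.
$$
What remains is $\int A\eta'\,dt\ge0$. So $A$ is nonincreasing.

For $B$ we use (\ref{pot}) and integrate by parts in $x$. In $\D'(\R_+)$,
\begin{align*}
B'(t)&=\sigma\int_\T\bigl(g(u)_x-\varphi(u)\bigr)e^{\sigma U}dx\\
&=-\int_\T\bigl(ug(u)+\sigma\varphi(u)\bigr)e^{\sigma U}dx=-\int_\T H(u)\,e^{\sigma U}dx\le0.
\end{align*}
The last equality holds because $\int_\T\sigma u\,e^{\sigma U}dx=\int_\T(e^{\sigma U})_x\,dx=0$. In particular, $B$ is locally Lipschitz.

In the product of $A$ and $B'$ the potential enters only through its oscillation. For a.e.\ $t$, by (\ref{pot}),
\begin{align*}
-A(0)B'(t)\ge-A(t)B'(t)&=\int_\T\!\int_\T|u(t,x)|\,H(u(t,y))\,e^{\sigma(U(t,y)-U(t,x))}dx\,dy\\
&\ge e^{-\delta}\|u(t)\|_1\|H(u(t))\|_1 .
\end{align*}
Integration in $t$ gives (\ref{est}), since $B>0$ and, again by (\ref{pot}), $A(0)B(0)\le\delta e^\delta$.
\end{proof}

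\begin{proposition}\label{pro2}
If a periodic e.s.\ $u$ has mean value $k\in K$, then $\|u(t)-k\|_1\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem1}, $\|u(t)-k\|_1$ decreases to a limit $d\ge0$. Take $H$ and $\delta$ as in (\ref{K}).

Assume first that $|u_0-k|\le\delta$. Then $|u-k|\le\delta$ and Proposition~\ref{pro1} applies. If $d>0$, estimate (\ref{est}) gives times $t_n\to+\infty$ with $\|H(u(t_n))\|_1\to0$. For $0<\varepsilon<\delta$ the function $H$ has a positive minimum on $[k+\varepsilon,k+\delta]$. So the uniformly bounded functions $(u(t_n)-k)^+$ tend to $0$ in measure, and hence in $L^1(\T)$. As $u(t_n)-k$ has zero mean,
$$
d\le\|u(t_n)-k\|_1=2\|(u(t_n)-k)^+\|_1\to0,
$$
a contradiction. Thus $d=0$.

In the general case fix $\theta\in(0,1)$ with $\theta\|u_0-k\|_\infty\le\delta$. Given $\tau\ge0$, let $w$ be the e.s.\ with initial data
$$
w_0=k+\theta\,(u(\tau)-k).
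$$
This function has mean value $k$ and satisfies $|w_0-k|\le\delta$. By the first case, $\|w(t)-k\|_1\to0$. By contraction,
$$
\|u(\tau+t)-w(t)\|_1\le\|u(\tau)-w_0\|_1=(1-\theta)\|u(\tau)-k\|_1 .
$$
Letting $t\to+\infty$ and then $\tau\to+\infty$, we obtain $d\le(1-\theta)d$. So $d=0$.
\end{proof}

\begin{corollary}\label{cor2}
For every periodic e.s.\ $u$ there are numbers $a\le b$ and $c$ such that $\varphi(\lambda)-c\lambda$ and $g(\lambda)$ are constant on $[a,b]$ and
$$
r(t):=\|(u(t)-b)^+\|_1+\|(a-u(t))^+\|_1\to0 \ \mbox{ as } t\to+\infty.
$$
\end{corollary}

\begin{proof}
Let $I$ be the mean value of $u$, let $M=\|u_0\|_\infty$, and put
$$
K_-=\{-M\}\cup\{k\in K: k\le I\}, \qquad K_+=\{M\}\cup\{k\in K: k\ge I\}.
$$
Set $a=\sup K_-$ and $b=\inf K_+$. Then $a\le I\le b$ and $(a,b)\cap K=\emptyset$. If $a<b$, Lemma~\ref{lem2} provides $c$. If $a=b$, any $c$ will do.

We claim that $\|(u(t)-k)^+\|_1\to0$ for each $k\in K_+$. This is clear for $k=M$. Otherwise, let $w$ be the e.s.\ with initial data $u_0+k-I\ge u_0$. Then $u\le w$, and $w(t)\to k$ in $L^1(\T)$ by Proposition~\ref{pro2}, which proves the claim. Since $(u-b)^+\le(u-k)^++k-b$ and $k\in K_+$ can be taken arbitrarily close to $b$, it follows that $\|(u(t)-b)^+\|_1\to0$. The same comparison from below, with $k\in K_-$, gives $\|(a-u(t))^+\|_1\to0$.
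\end{proof}

\begin{proof}[Proof of Theorem~\ref{thM}]
Take $a,b,c$ and $r(t)$ from Corollary~\ref{cor2}. For $t,\tau\ge0$ put
$$
z(t,y)=u(t,y+ct), \qquad v_\tau(y)=\min\bigl(b,\max(a,z(\tau,y))\bigr).
$$
The function $w(t,x)=v_\tau(x-ct)$ is a periodic e.s. Indeed, its values lie in $[a,b]$. So $g(w)$ is constant and, for every $k\in\R$, the flux $\sign(w-k)(\varphi(w)-\varphi(k))$ differs from $c|w-k|$ by a constant. Thus (\ref{entr}) holds for $w$ with equality.

Since $\|u(\tau)-w(\tau)\|_1=r(\tau)$, Lemma~\ref{lem1} gives
$$
\|z(t)-v_\tau\|_1=\|u(t)-w(t)\|_1\le r(\tau) \quad\mbox{ for all } t\ge\tau.
$$
Therefore $\|z(t)-z(t')\|_1\le2r(\tau)$ for $t,t'\ge\tau$. As $r(\tau)\to0$, the Cauchy criterion shows that $z(t)$ converges in $L^1(\T)$ to some $v$ as $t\to+\infty$. This is (\ref{ass}).

Each $z(t)$ has mean value $I$, and hence so does $v$. Finally, $\|v-v_\tau\|_1\le r(\tau)\to0$, so $a\le v\le b$ a.e. Thus $v\in L^\infty(\T)$, and the functions $\varphi(\lambda)-c\lambda$ and $g(\lambda)$ are constant on $[\essinf v,\esssup v]\subset[a,b]$.
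\end{proof}

\end{document}
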